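\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{The complexity of realizing degree-color sequences\\ by simple graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the partition adjacency matrix problem: given colored vertices, decide whether some simple graph has prescribed degrees and a prescribed number of edges between every two colors. We prove that it is NP-complete, as conjectured by Erd\H{o}s, Hartke, van Iersel and Mikl\'os, and we find where the hardness begins. One maximum flow solves the problem if no color has three vertices whose degrees differ pairwise by at least two, and the problem is NP-complete as soon as such triples are allowed. Both results come from a normal form obtained by splitting a color-preserving switch into two halves. We also show that, under the Exponential Time Hypothesis, $k$ colors require time $n^{\Omega(k^2)}$, which matches the known randomized algorithm up to the constant in the exponent. Finally, unless $\mathrm{RP}=\mathrm{NP}$, realizations cannot be sampled efficiently even when one of them is given.
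\end{abstract}

\section{Introduction}

A \emph{graph} in this paper has vertex set $[n]:=\{1,\dots,n\}$ and has neither loops nor multiple edges. We identify a graph $G$ with its set of edges and write $d(G)\in\N^n$ for its degree sequence. The classical \emph{realization problem} asks whether a given vector is the degree sequence of some graph. It is solved by the algorithm of Havel and Hakimi \cite{Havel,Hakimi} and by the inequalities of Erd\H{o}s and Gallai \cite{EG}.

Network models often prescribe more than the degrees. The vertices are divided into communities, and one also records how many edges run within and between the communities. We study the realization problem for these data, in the terminology of Almendra-Hern\'andez, De Loera and Petrovi\'c \cite{ADP}.

\begin{defn}\label{def:main}
Fix a coloring $z:[n]\to[k]$, with \emph{classes} $V_i:=z^{-1}(i)$ of sizes $n_i$. The edges of $G$ whose ends have colors $i$ and $j$ form the \emph{block} $ij$. The \emph{color sequence} $c(G)=(c_{ij})_{i\le j}$ lists the sizes of the blocks, with the convention $c_{ji}=c_{ij}$. We call $(d(G);c(G))$ the \emph{degree-color sequence} of $G$, and $G$ a \emph{realization} of it. A pair $(d;c)$ of nonnegative integer vectors is \emph{admissible} if
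\[
c_{ij}\le n_in_j\ \ (i\ne j),\qquad c_{ii}\le\binom{n_i}{2},\qquad
\sum_{v\in V_i}d_v=2c_{ii}+\sum_{j\neq i}c_{ij}\quad\text{for all } i.
\]
Its \emph{skeleton} has the colors as vertices, and has an edge $ij$ (a loop if $i=j$) whenever $c_{ij}>0$. The \emph{colored realization problem} is to decide, given $z$, $d$ and $c$, whether $(d;c)$ has a realization.
\end{defn}

Admissibility is necessary for a realization to exist, but it is not sufficient.

\begin{example}\label{ex:small}
Take the classes $\{1,2\},\{3,4\},\{5,6\}$ and $d=(2,0,3,1,2,0)$. Let $c_{12}=c_{23}=2$, with all other entries zero. This pair is admissible, and $d$ is the degree sequence of a graph. The multigraph with edges $13,13,35,45$ even has the required degrees and color counts. In a simple realization, however, the vertices $1$ and $5$ would both be adjacent to $3$ and $4$, contradicting $d_4=1$.
\end{example}

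In statistics, $(d;c)$ is the sufficient statistic of the $\beta$-stochastic blockmodel, and exact tests of fit for that model require random realizations \cite{Karwa}. In graph theory, the colored realization problem was proposed by Czabarka and is called the \emph{partition adjacency matrix} problem. When $d$ is constant on each class, it is the joint degree matrix problem, and then every admissible pair is realizable \cite{PH,SP,CDEM}. For general degrees, Erd\H{o}s, Hartke, van Iersel and Mikl\'os \cite{EHIM} solved the cases of two colors and of loopless skeletons with at most one cycle. They conjectured that the general problem is NP-hard. Czabarka, Sz\'ekely, Toroczkai and Walker \cite{CSTW} later gave a randomized algorithm that is polynomial for each fixed $k$. To our knowledge the conjecture has remained open. Our first result proves it.

\begin{restatable}{thm}{thmone}\label{thm:hard}
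The colored realization problem is NP-complete. It remains so when every class has at most three vertices, all degrees are at most $7$, degrees within a class differ by at most $4$, and the skeleton is planar and bipartite with maximum degree three.
\end{restatable}

The proof builds on two ideas from \cite{ADP}, where the subject is the connectivity of the set of realizations. The first is the \emph{color-preserving switch}, which replaces the edges $uv,u'v'$ by $u'v,uv'$ when $z(u)=z(u')$. Such switches connect all multigraph realizations. The second is the example showing that this fails for simple graphs \cite[Proposition 3.1]{ADP}. There, classes of two vertices are arranged in a cycle, and a single local choice propagates all the way around it. We use one half of a switch to put graphs in a normal form, in which that example becomes a problem about orienting the skeleton. Classes of three vertices then allow a choice to propagate along two branches, which is enough to encode a Boolean formula.

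The same normal form shows that nothing simpler can be hard. Call three vertices of one class a \emph{separated triple} if their prescribed degrees differ pairwise by at least $2$. For $S\subseteq[n]$, let $p_{ij}(S)$ and $q_{ij}(S)$ count the pairs of distinct vertices with colors $i$ and $j$ that are contained in $S$ and that meet $S$, respectively. The degrees in $S$ add up to the number of edges inside $S$ plus the number of edges meeting $S$. Hence every realizable pair satisfies
\begin{equation}\label{eq:cut}
\sum_{v\in S}d_v\ \le\ \sum_{i\le j}\Big(\min\{c_{ij},p_{ij}(S)\}+\min\{c_{ij},q_{ij}(S)\}\Big).
\end{equation}

\begin{restatable}{thm}{thmtwo}\label{thm:easy}
An admissible pair $(d;c)$ with no separated triple is realizable if and only if \eqref{eq:cut} holds for every $S\subseteq[n]$. In polynomial time one can find either a realization or a violated inequality.
\end{restatable}

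This extends the joint degree matrix theorem. It applies whenever each class has at most two vertices, or at most two distinct degrees, or degrees that differ by at most $3$. In particular, unless $\mathrm P=\mathrm{NP}$, the bounds on the class sizes and on the degree differences in Theorem~\ref{thm:hard} are both best possible. Corollary~\ref{cor:dichotomy} combines the two theorems into a dichotomy.

Our last result concerns the two settings treated in \cite{EHIM,CSTW}: simple skeletons and few colors. A \emph{flower} is a union of $4$-cycles that have one common vertex and are otherwise disjoint. We use the Exponential Time Hypothesis (ETH) in the form provided by the sparsification lemma \cite{IPZ}: for some $\delta>0$, no algorithm decides 3-SAT on formulas with $\nu$ variables and $\mu$ clauses in time $O(2^{\delta(\nu+\mu)})$.

\begin{restatable}{thm}{thmthree}\label{thm:few}
The colored realization problem has the following properties.
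\begin{enumerate}[label=(\roman*)]
\item It is NP-complete when the skeleton is a subgraph of a flower.
\item It is W[1]-hard when parameterized by the number of colors.
\item Under ETH there is an $\epsilon>0$ such that, for every sufficiently large fixed $k$, no algorithm solves the instances with at most $k$ colors in time $O(n^{\epsilon k^2})$. The same holds for bounded-error randomized algorithms under the randomized version of ETH.
\end{enumerate}
\end{restatable}

The algebraic approach of \cite{CSTW} takes randomized time $n^{O(k^2)}$ (see Remark~\ref{rmk:upper}), so the exponent in (iii) has the correct order. The construction behind Theorem~\ref{thm:few} also rules out efficient sampling of realizations (Corollary~\ref{cor:sampling}).

\section{A dominance criterion and NP-completeness}\label{sec:hard}

Let $(d;c)$ be admissible. List each class as $V_i=\{v_{i,1},\dots,v_{i,n_i}\}$ so that the prescribed degrees are non-increasing. For $x\in\Z^n$ and $0\le t\le n_i$, write $x[i,t]:=\sum_{r\le t}x_{v_{i,r}}$. A graph $G$ \emph{dominates} $(d;c)$ if $c(G)=c$ and
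\begin{equation}\label{eq:dom}
d(G)[i,t]\ \ge\ d[i,t]\qquad\text{for all } i \text{ and } t.
\end{equation}
By admissibility, $c(G)=c$ already gives equality in \eqref{eq:dom} for $t=n_i$.

Let $u\neq u'$ have the same color. A \emph{transfer from $u$ to $u'$} replaces an edge $uw$ by a non-edge $u'w$, where $w\notin\{u,u'\}$. It preserves the color sequence, moves one unit of degree from $u$ to $u'$, and changes no other degree. A color-preserving switch is a transfer from $u$ to $u'$ followed by a transfer from $u'$ to $u$. Transfers were used to balance degrees within a class in \cite{CDEM}.

\begin{lemma}\label{lem:transfer}
If $z(u)=z(u')$ and $\deg_G(u)>\deg_G(u')$, then $G$ admits a transfer from $u$ to $u'$.
\end{lemma}

\begin{proof}
Let $N(\cdot)$ denote neighborhoods in $G$. The set $N(u)\setminus\{u'\}$ is larger than $N(u')\setminus\{u\}$. Any $w$ that lies in the first set and not in the second gives a transfer.
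\end{proof}

We call $G$ \emph{compressed} if it admits no transfer from a vertex to an earlier vertex of the same class. A block $ij$ with $i\ne j$ is a \emph{Ferrers diagram} if, with each edge $v_{i,r}v_{j,t}$, it contains all $v_{i,r'}v_{j,t'}$ with $r'\le r$ and $t'\le t$.

\begin{lemma}\label{lem:compress}
Every graph can be made compressed by at most $n^3$ transfers, without lowering any of the sums $d(G)[i,t]$. In a compressed graph the degrees are non-increasing along each class, and every block between two distinct colors is a Ferrers diagram.
\end{lemma}

\begin{proof}
A transfer to an earlier vertex raises at least one of the sums $d(G)[i,t]$ and lowers none. These sums add up to at most $n^3$, which proves the first claim. The claim about degrees follows from Lemma~\ref{lem:transfer}, and the claim about blocks follows from the definition.
\end{proof}

The next criterion is a colored analogue of the Gale--Ryser theorem \cite{Gale,Ryser}, and its proof follows the classical pattern.

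\begin{proposition}\label{prop:dom}
For an admissible pair $(d;c)$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $(d;c)$ is realizable;
\item some compressed graph dominates $(d;c)$;
\item some graph dominates $(d;c)$.
\end{enumerate}
A dominating graph can be turned into a realization in polynomial time.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:compress} shows that (a) implies (b), and (b) trivially implies (c). Suppose that $G$ dominates $(d;c)$ and that $d(G)$ differs from $d$ on $V_i$. Let $u=v_{i,r}$ be the first vertex of $V_i$ at which they differ. By \eqref{eq:dom}, $\deg_G(u)>d_u$. The two totals on $V_i$ agree, so there is a first vertex $u'=v_{i,r'}$ with $\deg_G(u')<d_{u'}$, and $r'>r$. Then
\[
\deg_G(u)>d_u\ge d_{u'}>\deg_G(u'),
\]
and Lemma~\ref{lem:transfer} provides a transfer from $u$ to $u'$. It lowers $d(G)[i,t]$ by one for $r\le t<r'$ and leaves all other sums unchanged. For these $t$ the inequality \eqref{eq:dom} was strict, so the new graph still dominates $(d;c)$. Each such step reduces $\|d(G)-d\|_1$ by $2$, so at most $n^2$ steps produce a realization.
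\end{proof}

\begin{example}\label{ex:cycle}
In \cite[Proposition 3.1]{ADP} the skeleton is a cycle, every class has two vertices with degrees $(3,1)$, and every nonempty block has two edges. Such a block has two possible Ferrers diagrams. Each contributes degrees $(2,0)$ to one of its classes and $(1,1)$ to the other, and we regard it as pointing to the former. Condition \eqref{eq:dom} says that every class has a block pointing to it. Only the two cyclic orientations of the skeleton achieve this, and they give the two realizations found in \cite{ADP}.
\end{example}

To let a choice branch, we join a class $T$ of three vertices to a class $Q$ of two vertices by a block with $e\in\{2,3,4\}$ edges. The Ferrers diagrams correspond to the partitions of $e$ into at most three parts of size at most two. There are exactly two for each $e$. We name them and list the degrees they contribute.
\[
\begin{array}{c|cc|cc}
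 & \multicolumn{2}{c|}{\text{pointing to }T} & \multicolumn{2}{c}{\text{pointing to }Q}\\
e & \text{on }T & \text{on }Q & \text{on }T & \text{on }Q\\ \hline
2 & (2,0,0) & (1,1) & (1,1,0) & (2,0)\\
3 & (2,1,0) & (2,1) & (1,1,1) & (3,0)\\
4 & (2,2,0) & (2,2) & (2,1,1) & (3,1)
\end{array}
\]

\begin{lemma}\label{lem:gates}
Suppose that $c(G)=c$ and that every nonempty block of $G$ is one of the diagrams in the table.
\begin{enumerate}[label=(\roman*)]
\item Let $T$ meet exactly three nonempty blocks, of sizes $2$, $3$ and $4$, and let its prescribed degrees be $(5,3,1)$. Then \eqref{eq:dom} holds at $T$ if and only if the block of size $3$ points to $T$ or both other blocks point to $T$.
\item Let the nonempty blocks at $Q$ have sizes $e_1,\dots,e_r$, and let the first prescribed degree of $Q$ be $1+\sum_h\lceil e_h/2\rceil$. Then \eqref{eq:dom} holds at $Q$ if and only if some block points to $Q$.
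\end{enumerate}
\end{lemma}

\begin{proof}
(i) If no block points to $T$, the degrees on $T$ are $(4,3,2)$ and the first two partial sums are $(4,7)$. The required values are $(5,8)$. Reversing the block of size $2$, $3$ or $4$ adds $(1,0)$, $(1,1)$ or $(0,1)$ to these sums, respectively.

(ii) A block of size $e$ contributes $\lceil e/2\rceil$ to the first degree of $Q$, and one more if it points to $Q$.
\end{proof}

These two conditions are the \textsc{and} and \textsc{or} vertices of the constraint logic of Hearn and Demaine \cite{HD}. We reduce directly from satisfiability.

\thmone*

\begin{proof}
A realization is a certificate of polynomial size, so the problem is in NP. By \cite{DJPSY}, satisfiability is NP-complete for formulas with these properties: the variable-clause incidence graph is planar, each clause has two or three literals, and each variable lies in exactly three clauses, with one of its literals occurring twice and the other once. Given such a formula, we create the following classes and blocks.
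\begin{itemize}
\item Each literal $\lambda$ has a class $T_\lambda$ with degrees $(5,3,1)$.
\item Each variable $x$ has a class $Q_x$ with degrees $(5,1)$. It is joined to each of $T_x$ and $T_{\neg x}$ by a block of size $3$.
\item Each clause $C$ has a class $Q_C$ of two vertices. We join $T_\lambda$ to the first clause containing $\lambda$ by a block of size $2$, and to the second by a block of size $4$. If the blocks at $Q_C$ have $2\eta$ edges in total, the degrees of $Q_C$ are $(\eta+1,\eta-1)$.
\item If $\lambda$ occurs only once, its block of size $4$ goes to a new class with degrees $(2,2)$.
\end{itemize}
All other blocks are empty. The resulting pair $(d;c)$ is admissible. Since $\eta\le6$, it has the stated bounds on sizes and degrees. The skeleton has maximum degree three, and its edges join classes of size three to classes of size two. It arises from the incidence graph by splitting vertices of degree three into paths and attaching leaves, so it is planar.

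At the classes with degrees $(2,2)$, condition \eqref{eq:dom} always holds. By Proposition~\ref{prop:dom} and Lemmas~\ref{lem:compress} and~\ref{lem:gates}, $(d;c)$ is therefore realizable if and only if the blocks can be oriented so that
\begin{enumerate}[label=(\arabic*)]
\item every $Q_x$ and every $Q_C$ has a block pointing to it, and
\item at every $T_\lambda$, the block of size $3$ points to $T_\lambda$ or both other blocks do.
\end{enumerate}

Suppose the formula has a satisfying assignment. If $\lambda$ is true, point the block of size $3$ to $T_\lambda$ and the other two blocks away from it. If $\lambda$ is false, do the opposite. Then (2) holds. Each $Q_x$ receives a block from its false literal and each $Q_C$ receives one from a true literal, so (1) holds.

Conversely, take an orientation satisfying (1) and (2), and call $\lambda$ \emph{active} if its block of size $3$ points to $T_\lambda$. By (1) at $Q_x$, the literals $x$ and $\neg x$ are not both active. Hence some assignment makes all active literals true. Each $Q_C$ receives a block of size $2$ or $4$ from some $T_\lambda$ with $\lambda\in C$, and this $\lambda$ is active by (2). Thus the assignment satisfies every clause.
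\end{proof}

\section{Restriction to classes without separated triples}\label{sec:easy}

The gate in Lemma~\ref{lem:gates}(i) works because the class $T$ imposes two independent inequalities. We now show that a class with no separated triple imposes only one.

Let $(d;c)$ be admissible with no separated triple. Let $H_i$ consist of the vertices of $V_i$ whose prescribed degree is within $1$ of the largest prescribed degree in $V_i$. This is an initial segment of $V_i$. Put $h_i:=|H_i|$ and $l_i:=n_i-h_i$. Prescribed degrees differ by at most $1$ within $H_i$. The same is true within $V_i\setminus H_i$, since two vertices violating this would form a separated triple with $v_{i,1}$.

\begin{lemma}\label{lem:onecut}
If some graph $G$ has $c(G)=c$ and $d(G)[i,h_i]\ge d[i,h_i]$ for every $i$, then $(d;c)$ is realizable, and a realization can be computed from $G$ in polynomial time.
\end{lemma}

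\begin{proof}
By Lemma~\ref{lem:compress} we may assume that $G$ is compressed. By Proposition~\ref{prop:dom} it suffices to verify \eqref{eq:dom}. That inequality holds for $t\in\{0,h_i,n_i\}$. Suppose it fails for some $t$. Then $t_0<t<t_1$, where $(t_0,t_1)$ is $(0,h_i)$ or $(h_i,n_i)$. Comparing the partial sums at $t_0$, $t$ and $t_1$, we find $u=v_{i,r}$ and $u'=v_{i,r'}$ with $t_0<r\le t<r'\le t_1$ such that $\deg_G(u)<d_u$ and $\deg_G(u')>d_{u'}$. Degrees in $G$ are non-increasing along $V_i$, so
\[
d_u\ \ge\ \deg_G(u)+1\ \ge\ \deg_G(u')+1\ \ge\ d_{u'}+2.
\]
This is impossible, because $u$ and $u'$ lie both in $H_i$ or both in $V_i\setminus H_i$.
\end{proof}

\begin{example}
In Example~\ref{ex:small} the sets $H_i$ are $\{1\}$, $\{3\}$ and $\{5\}$. For their union $S$, the left side of \eqref{eq:cut} is $7$. Each of the two nonempty blocks contributes $1+2$ to the right side, so the inequality fails.
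\end{example}

\thmtwo*

\begin{proof}
We have already seen that \eqref{eq:cut} is necessary. For $I\subseteq[k]$ put $H_I:=\bigcup_{i\in I}H_i$, and let $H:=H_{[k]}$. We describe an algorithm that finds either a realization or a set $H_I$ violating \eqref{eq:cut}. Define
\[
\alpha_{ij}:=\min\{c_{ij},p_{ij}(H)\},\qquad \beta_{ij}:=\min\{c_{ij},q_{ij}(H)\}-\alpha_{ij}.
\]
We look for a graph whose block $ij$ has $\alpha_{ij}$ edges inside $H$, has $\beta_{ij}$ edges with exactly one end in $H$, and has its remaining edges outside $H$. There are enough vertex pairs of each kind, by these definitions and admissibility. In particular, $\beta_{ij}\le h_il_j+h_jl_i$ for $i\ne j$.

For $i\neq j$, let $y_{ij}$ be the number of edges to be placed between $H_i$ and $V_j\setminus H_j$. By Lemma~\ref{lem:onecut}, it is enough to find integers with
\begin{equation}\label{eq:flow}
0\le y_{ij}\le h_il_j,\qquad y_{ij}+y_{ji}=\beta_{ij},\qquad \sum_{j\ne i}y_{ij}\ge r_i,
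\end{equation}
where
\[
r_i:=d[i,h_i]-2\alpha_{ii}-\beta_{ii}-\sum_{j\ne i}\alpha_{ij}.
\]
The equation in \eqref{eq:flow} may be relaxed to $y_{ij}+y_{ji}\le\beta_{ij}$, since the bound on $\beta_{ij}$ lets us increase the variables until equality holds.

Build a network with a node for each color and a node for each pair $\{i,j\}$ of distinct colors. The source sends an arc of capacity $\beta_{ij}$ to $\{i,j\}$. This node sends arcs of capacities $h_il_j$ and $h_jl_i$ to $i$ and $j$, respectively. Each color $i$ sends an arc of capacity $r_i^+:=\max\{r_i,0\}$ to the sink. An integral flow that saturates all arcs into the sink solves the relaxed system, and so yields a realization.

Suppose that a maximum flow does not saturate these arcs. Among the cuts that have exactly the colors in $I$ on the side of the sink, the smallest capacity is $\sum_{i\notin I}r_i^++\rho(I)$, where
\[
\rho(I):=\sum_{\substack{i<j\\ i,j\in I}}\beta_{ij}+\sum_{i\in I,\ j\notin I}\min\{\beta_{ij},h_il_j\}.
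\]
A minimum cut therefore gives a set $I$ with $\rho(I)<\sum_{i\in I}r_i^+$. The function $\rho$ is non-decreasing under inclusion. After discarding from $I$ the colors with $r_i\le0$, we obtain
\begin{equation}\label{eq:viol}
\rho(I)<\sum_{i\in I}r_i.
\end{equation}

Now evaluate the right side of \eqref{eq:cut} at $S=H_I$. A block $ij$ with $i,j\in I$, possibly with $i=j$, contributes $2\alpha_{ij}+\beta_{ij}$. A block with $i\in I$ and $j\notin I$ contributes
\[
\min\{c_{ij},h_in_j\}=\alpha_{ij}+\min\{\beta_{ij},h_il_j\},
\]
as one checks separately for $c_{ij}\le h_ih_j$ and for $c_{ij}>h_ih_j$. All other blocks contribute zero. The total is $\rho(I)+\sum_{i\in I}(d[i,h_i]-r_i)$. By \eqref{eq:viol} this is less than $\sum_{v\in H_I}d_v$, so \eqref{eq:cut} fails for $H_I$. Every step takes polynomial time.
\end{proof}

Theorems~\ref{thm:hard} and~\ref{thm:easy} together classify all hereditary restrictions on the degrees within a class. The \emph{profile} of a class is the multiset of its prescribed degrees.

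\begin{corollary}\label{cor:dichotomy}
Let $\mathcal P$ be a family of finite multisets of integers that is closed under translations and under taking sub-multisets. Restrict the colored realization problem to instances whose profiles all lie in $\mathcal P$. If some member of $\mathcal P$ has three elements that differ pairwise by at least $2$, the restricted problem is NP-complete. Otherwise it is solvable in polynomial time.
\end{corollary}

\begin{proof}
The second statement is Theorem~\ref{thm:easy}. In the first case there are $g_1,g_2\ge2$ such that $\mathcal P$ contains every decreasing triple with consecutive gaps $g_1,g_2$, every pair with gap $g_1+g_2$, and every singleton. In the proof of Theorem~\ref{thm:hard}, all triples have gaps $2,2$ and all pairs have gap at most $4$. It is therefore enough to show that we can enlarge any one gap by $1$ at the cost of adding a singleton class.

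Given a class $V_i$ and $1\le t<n_i$, add a vertex of a new color and of degree $t$, prescribe $t$ edges between it and $V_i$, and add $1$ to the first $t$ degrees of $V_i$. This enlarges the $t$-th gap by $1$. In a compressed graph with the new color sequence, the new vertex is adjacent to exactly the first $t$ vertices of $V_i$. Deleting it from a compressed graph that dominates the new instance leaves a graph that dominates the old one. Conversely, adding it with these neighbors extends any realization of the old instance. By Proposition~\ref{prop:dom}, the two instances are equivalent.
\end{proof}

\section{A lower bound in the number of colors}\label{sec:few}

The reduction in Section~\ref{sec:hard} uses a new color for each piece of the formula. To work with few colors, we place many cycles, each with two possible states, inside the same large classes. We first need a way to force all other pairs of vertices to be edges or non-edges. The standard device of maximizing a linear functional does this.

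Let $\Sigma$ be a set of pairs of distinct colors, and choose $w\in\Z^n$ and $\theta\in\Z^\Sigma$. If the colors of $u$ and $v$ form a pair in $\Sigma$, define the \emph{score}
\[
\sigma(uv):=w_u+w_v-\theta_{z(u)z(v)}.
\]
Let $P$ be the graph of pairs with positive score, and $F$ the graph of pairs with score zero.

\begin{lemma}\label{lem:face}
Let $f\in\N^n$ and $e\in\N^\Sigma$ satisfy $w\cdot f=\theta\cdot e$, and extend $e$ by zero outside $\Sigma$. Then $M\mapsto P\cup M$ is a bijection from the subgraphs $M\subseteq F$ with degree-color sequence $(f;e)$ to the realizations of $(d(P)+f;\,c(P)+e)$.
\end{lemma}

\begin{proof}
Each such $P\cup M$ is a realization. Conversely, every edge of a realization $G$ has its pair of colors in $\Sigma$, and
\[
\sum_{uv\in G}\sigma(uv)=w\cdot d(G)-\theta\cdot c(G)=w\cdot d(P)-\theta\cdot c(P)=\sum_{uv\in P}\sigma(uv).
\]
Hence $G$ contains every pair of positive score and no pair of negative score. So $G=P\cup M$ for some $M\subseteq F$, and $M$ has degree-color sequence $(f;e)$.
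\end{proof}

\begin{example}
In Example~\ref{ex:cycle}, let $\Sigma$ be the skeleton, let $\theta=0$, and give weight $1$ to the vertices of degree $3$ and weight $-1$ to the others. Then $P$ is the cycle through the vertices of degree $3$. The two realizations arise by adding two different perfect matchings of $F$ to $P$.
\end{example}

A \emph{vector-sum instance} consists of a nonzero target $b\in\N^m$, items $a^1,\dots,a^N\in\N^m$ with $a^t\le b$ entrywise, and an integer $s\ge1$. A \emph{solution} is a set $I\subseteq[N]$ with $|I|=s$ and $\sum_{t\in I}a^t=b$.

For $E\subseteq[\kappa]\times[\kappa]$, put $E_0:=E\cup\{(0,0)\}$. On the $3\kappa+4$ colors $X$ and $A_i,B_i,C_i$ for $0\le i\le\kappa$, define
\[
\Sigma_E:=\big\{XA_i,\ A_iB_j,\ B_jC_j,\ C_jX\ :\ (i,j)\in E_0\big\}.
\]
If $E$ is the diagonal of $[\kappa]\times[\kappa]$, then $\Sigma_E$ is a flower.

\begin{proposition}\label{prop:embed}
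Take a vector-sum instance in dimension $m$, put $\ell:=\|b\|_1$, and let $E\subseteq[\kappa]\times[\kappa]$ have $m+1$ elements. In time polynomial in $N$, $\ell$, $s$ and $\kappa$, one can construct a colored realization instance with at most $4N(\ell+1)$ vertices, at most $3\kappa+4$ colors, and skeleton contained in $\Sigma_E$, whose realizations are in bijection with the solutions. The realization corresponding to a solution can be computed within the same time bound.
\end{proposition}

\begin{proof}
Append a coordinate equal to $\ell-\|a^t\|_1$ in $a^t$ and to $(s-1)\ell$ in $b$, and index the $m+1$ coordinates by $E$. Append one more coordinate, indexed by $(0,0)$, equal to $1$ in each $a^t$ and to $s$ in $b$. The solutions are now exactly the sets $I$ with $\sum_{t\in I}a^t=b$, and
\begin{equation}\label{eq:sums}
\sum_{(i,j)\in E}a^t_{ij}=\ell,\qquad \sum_{(i,j)\in E}b_{ij}=s\ell.
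\end{equation}
Put $\bar b:=\sum_t a^t-b$. If $\bar b$ has a negative entry, there is no solution, and we output a single vertex of degree $1$. Assume from now on that $\bar b\ge0$.

For each item $t$, choose a list $(i_1,j_1),\dots,(i_{\ell+1},j_{\ell+1})$ that contains each $(i,j)\in E_0$ exactly $a^t_{ij}$ times and ends with $(0,0)$. For $1\le r\le\ell+1$, create four vertices
\[
x^t_r,\ u^t_r,\ v^t_r,\ y^t_r\qquad\text{with colors}\qquad X,\ A_{i_r},\ B_{j_r},\ C_{j_r},
\]
and give all four the \emph{position} $(\ell+1)t+r$. Different pairs $(t,r)$ have different positions. The weight $w$ of a vertex is its position if it is an $x$ or a $v$, and the negative of its position if it is a $u$ or a $y$. Set $\theta_{C_jX}=1$ for $j\ge1$, set $\theta_{C_0X}=-\ell$, and let $\theta$ vanish on the rest of $\Sigma_E$.

We now determine $F$. A pair with colors $XA_i$, $A_iB_j$ or $B_jC_j$ has score zero exactly when its two positions agree. For $r\le\ell$, the vertex $y^t_r$ has color $C_j$ with $j\ge1$, so its only $F$-neighbor of color $X$ is $x^t_{r+1}$. The vertex $y^t_{\ell+1}$ has color $C_0$, so its only such neighbor is $x^t_1$. Thus $F$ is the disjoint union of the $N$ even cycles
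\[
x^t_1\,u^t_1\,v^t_1\,y^t_1\ x^t_2\,u^t_2\,v^t_2\,y^t_2\ \cdots\ x^t_{\ell+1}\,u^t_{\ell+1}\,v^t_{\ell+1}\,y^t_{\ell+1}.
\]
Each cycle has two perfect matchings. Call the one made of the edges $uv$ and $yx$ \emph{on}, and the one made of the edges $xu$ and $vy$ \emph{off}.

Let $f$ be the all-ones vector, and define
\[
e_{A_iB_j}:=b_{ij},\qquad e_{C_jX}:=\sum_i b_{ij},\qquad
e_{XA_i}:=\sum_j\bar b_{ij},\qquad e_{B_jC_j}:=\sum_i\bar b_{ij},
\]
where the sums range over the indices with $(i,j)\in E_0$. Consider the perfect matching of $F$ that is on exactly for the items in $I$. Its color sequence is given by these same four formulas, with $\sum_{t\in I}a^t$ in place of $b$ and $\sum_{t\notin I}a^t$ in place of $\bar b$. It therefore equals $e$ if and only if $I$ is a solution.

Finally, the four weights at each position cancel, so $w\cdot f=0$. By \eqref{eq:sums}, $\theta\cdot e=s\ell-\ell s=0$. Lemma~\ref{lem:face} now shows that $(d(P)+f;\,c(P)+e)$ is the required instance.
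\end{proof}

The following is a variant of the textbook reduction from 3-SAT to subset sum \cite{CLRS}.

\begin{lemma}\label{lem:sat}
Let a 3-CNF formula have $\nu$ variables and $\mu$ clauses, put $D:=\nu+2\mu$, and let $1\le m\le D$. In polynomial time one can construct a vector-sum instance in dimension $m$, with at most $2D$ nonzero items and all entries less than $8^{\lceil D/m\rceil}$, whose solutions are in bijection with the satisfying assignments. Every set of items with sum $b$ has exactly $s=\nu+\mu$ elements.
\end{lemma}

\begin{proof}
We first use $D$ coordinates: one for each variable, and a \emph{clause} coordinate and a \emph{slack} coordinate for each clause. The item of a literal has a $1$ in the coordinate of its variable and in the clause coordinate of each clause containing it. For each clause and each $h\in\{0,1,2\}$, there is an item with $h$ in the clause coordinate and $1$ in the slack coordinate. All other entries are zero. The target has $3$ in the clause coordinates and $1$ elsewhere.

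A set with the target sum selects one literal for each variable and one value of $h$ for each clause. Such a selection has the target sum exactly when each clause contains $3-h\ge1$ selected literals. This proves the lemma for $m=D$.

For smaller $m$, divide the coordinates into $m$ groups of size at most $\lceil D/m\rceil$, and read each group as one number in base $8$. In each original coordinate the entries of all items add up to at most $6$. So no carries occur, and the sets with sum $b$ are unchanged.
\end{proof}

\thmthree*

\begin{proof}
(i) Apply Lemma~\ref{lem:sat} with $m=D$, so that $\ell=\nu+4\mu$. Then apply Proposition~\ref{prop:embed} with $\kappa=m+1$ and $E$ the diagonal. This is a polynomial reduction from 3-SAT.

(ii) We reduce from the problem of finding a clique with one vertex in each part of an $\omega$-partite graph, which is W[1]-hard in $\omega$ \cite{FHRV}. Number the vertices of that graph $1,\dots,\nu$. Use a coordinate with target $1$ for each part and for each unordered pair of parts. Use a coordinate with target $\nu$ for each ordered pair of distinct parts. The items are as follows, with zeros in all coordinates not mentioned.
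\begin{itemize}
\item A vertex $u$ in part $g$ has entry $1$ at $g$, and entry $u$ at $(g,h)$ for every $h\ne g$.
\item An edge $uv$ with $u$ in part $g$ and $v$ in part $h$ has entry $1$ at $\{g,h\}$, entry $\nu-u$ at $(g,h)$, and entry $\nu-v$ at $(h,g)$.
\end{itemize}
Let $s=\omega+\binom\omega2$. The coordinates with target $1$ force one vertex for each part and one edge for each pair of parts. The other coordinates force the chosen edges to join the chosen vertices. So solutions exist exactly when the clique does. The dimension is $O(\omega^2)$ and $\ell$ is polynomial in $\nu$ and $\omega$. Hence Proposition~\ref{prop:embed} gives, in polynomial time, an equivalent instance with $O(\omega)$ colors.

(iii) Let $\delta$ be the constant in ETH and put $\epsilon:=\delta/61$. For fixed $k$, take $\kappa:=\lfloor(k-4)/3\rfloor$, $E:=[\kappa]\times[\kappa]$ and $m:=\kappa^2-1$. When $k$ is large, $m\ge k^2/10$. Given a formula with $D\ge m$, Lemma~\ref{lem:sat} yields an instance with $\ell\le 8m\,2^{3D/m}$. Proposition~\ref{prop:embed} turns it into an instance with at most $k$ colors and at most
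\[
n_0=O_k\big(D\,2^{30D/k^2}\big)
\]
vertices. The construction takes time $O_k(n_0^{\,C})$ for an absolute constant $C$, and we take $k$ large enough that $\epsilon k^2\ge C$. Since $D\le2(\nu+\mu)$, an algorithm running in time $O(n^{\epsilon k^2})$ would decide the formula in time
\[
D^{O_k(1)}\,2^{30\epsilon D}\ \le\ D^{O_k(1)}\,2^{60\epsilon(\nu+\mu)}=O_k\big(2^{\delta(\nu+\mu)}\big).
\]
This contradicts ETH. The reduction is deterministic, so the randomized statement follows in the same way.
\end{proof}

Theorem~\ref{thm:few} has a consequence for the statistical problem mentioned in the introduction. With one color, the switch chain is now known to mix in polynomial time for every degree sequence \cite{OpenAI}, following the bipartite result of \cite{FQW}. Some two-colored cases are treated in \cite{AK}. In a test of fit one already has a realization, namely the observed network, so NP-completeness alone does not exclude an efficient sampler. The next result does, whichever moves the sampler uses.

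\begin{corollary}\label{cor:sampling}
Given a colored graph $G$, it is NP-complete to decide whether another graph has the same degree-color sequence. Unless $\mathrm{RP}=\mathrm{NP}$, no polynomial-time randomized algorithm takes $G$ as input and outputs a graph whose distribution is within total variation distance $1/4$ of the uniform distribution on the realizations of $(d(G);c(G))$.
\end{corollary}

\begin{proof}
Take the instance of Lemma~\ref{lem:sat} with $m=D$, and add $s$ new items: the vector $b$ and $s-1$ copies of the zero vector. The old items are nonzero, so the only solution containing the item $b$ is the set of new items. In any other solution the old items have sum $b$. There are then $s$ of them, and no new item is used. Let $G$ be the realization that Proposition~\ref{prop:embed} assigns to the set of new items. The other realizations are in bijection with the satisfying assignments, which proves the first claim.

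If the formula is satisfiable, the uniform distribution gives probability at least $1/2$ to realizations other than $G$. A sampler would output one of them with probability at least $1/4$, and such an output can be verified. This would place 3-SAT in RP.
\end{proof}

\begin{remark}\label{rmk:upper}
For completeness we derive the matching upper bound, following the approach of \cite{CSTW}. Let $(d;c)$ be admissible, and suppose that $\tau$ edges of the skeleton, counting loops, lie outside a spanning forest. Consider the graphs with degree sequence $d$ that use only blocks of the skeleton. If such a graph has the correct size in each of these $\tau$ blocks, then it has the correct size in every block. This follows from the equations in Definition~\ref{def:main} by removing the leaves of the forest one at a time. Give weight $n^{2(r-1)}$ to the vertex pairs of the $r$-th of the $\tau$ blocks, and weight zero to all other pairs. Blocks have fewer than $n^2$ edges, so the $\tau$ conditions become a single condition on the total weight. Tutte's construction \cite{Tutte} converts this into the existence of a perfect matching of a given weight. That can be decided in randomized time polynomial in the size of the graph and the largest weight \cite{MVV}. The total time is $n^{O(\tau+1)}$, and hence $n^{O(k^2)}$.
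\end{remark}

The hard instances in Corollary~\ref{cor:sampling} use an unbounded number of colors, and by Theorem~\ref{thm:easy} the tractable instances of the decision problem include all those without separated triples. This leaves two natural cases of the sampling problem.

\begin{question}
Can the realizations of a degree-color sequence be sampled almost uniformly in polynomial time for every fixed number of colors? Can this be done for arbitrarily many colors when there is no separated triple?
\end{question}

\end{document}
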